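\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Bernoulli problem with a defect]{A short proof of the far-field
expansion for the Bernoulli one-phase problem with a defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Feldman and Kim on the behavior at
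infinity of solutions of the one-phase Bernoulli problem, outside a ball or in
the presence of a compactly supported defect, including the bounds that are
uniform over all proper solutions. The expansion follows, by the same argument
in every dimension $d\ge2$, from an even reflection and one weighted linear
estimate. The uniform bounds follow from three explicit harmonic barriers. The
planar barrier also bounds the logarithmic coefficient for defects of any size,
which answers a question of Feldman and Kim.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The one-phase Bernoulli problem in an open set $U\subset\R^d$, $d\ge2$, asks for
a continuous function $u\ge0$ with
\begin{equation}\label{e.bernoulli}
\begin{cases}
\Delta u=0&\text{in }\Omega:=\{x\in U:u(x)>0\},\\
|\grad u|=Q(x)&\text{on }\partial\Omega\cap U.
\end{cases}
\end{equation}
Feldman and Kim \cite{FK} expanded its nearly planar solutions at infinity in
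two cases. In the \emph{exterior problem}, $U=\R^d\setminus\overline{B_1}$ and
$Q\equiv1$. In the \emph{defect problem}, $U=\R^d$ and $Q=1+q$, where
$q:\R^d\to(-1,\infty)$ is continuous and vanishes outside $B_1$. Their estimates
depend on the defect only through $\min q$ and $\max q$, and they are the
starting point of the theory of pinning in \cite{FK2}. The purpose of this paper
is to prove these results more simply.

For the defect problem the relevant class of solutions is the following one.

\begin{definition}\label{d.proper}
A solution $u$ is \emph{proper} if for each $\ep>0$ and all sufficiently large
$r$,
\[(x_d-\ep r)_+\le u(x)\le(x_d+\ep r)_+\quad\text{in }B_r.\]
\end{definition}

This is the blow-down condition of \cite[Definition 1.1]{FK} with direction
$e_d$, in the form in which it is used in \cite[Section 4.1]{FK}.

\subsection{Main results}
We write $w:=u-x_d$ on $\overline\Omega\cap U$, $\br{x}:=\max\{1,|x|\}$, and
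\[
\Phi(x):=\begin{cases}\log|x|&d=2,\\-|x|^{2-d}&d\ge3,\end{cases}
\qquad
\kappa:=\begin{cases}1/2&d=2,\\d-1&d\ge3.\end{cases}
\]
The letter $C$ denotes constants depending only on $d$. The first theorem is
about the exterior problem.

\begin{theorem}\label{t.exterior}
There is $\eta_1(d)\in(0,1/2)$ with the following property. Let $u$ be a
classical solution of the exterior problem with $|\grad u-e_d|\le\eta_1$ in
$\Omega$, such that an unbounded component of $\Omega$ meets $B_2$. Suppose that
$w$ is bounded on one side, or merely that one of $w_+$, $w_-$ is $o(|x|)$ at
infinity. Put
\[m:=\osc_{\Omega\cap B_2}w,\qquad M:=\sup_{\Omega\cap B_2}|w|.\]
Then there are $s,k\in\R$ with $|s|\le CM$ and $|k|\le Cm$ such that
\[
|u(x)-(x_d+s+k\Phi(x))|\le C\min\{M,(1+M)m\}\,|x|^{-\kappa}
\quad\text{in }\Omega.
\]
\end{theorem}

The second theorem is the main result of \cite{FK}, with one addition in the
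plane.

\begin{theorem}\label{t.main}
There is $\sigma_0(d)\in(0,1/2]$ such that the following holds for every proper
solution $u$ of the defect problem.
\begin{enumerate}[label=(\roman*)]
\item If $d=2$, there is $k\in\R$ with
\[\sup_{\overline\Omega}|u(x)-(x_d+k\log\br{x})|<\infty.\]
We have $-K_-\le k\le K_+$, where $K_-$ depends only on $\min q$ and $K_+$ only
on $\max q$. If $|q|\le\sigma_0$, then $C\min q\le k\le C\max q$.
\item If $d\ge3$, there are $s,k\in\R$ and $C_0=C_0(d,\min q,\max q)$ with
\[
|u(x)-(x_d+s-k\br{x}^{2-d})|\le C_0(1+|x|)^{1-d}
\quad\text{in }\overline\Omega.
\]
We have $|k|\le C_0$, and $|s|\le1+C_0$ if $k\ne0$. If $|q|\le\sigma_0$, then
$C_0\le C\max|q|$.
\end{enumerate}
\end{theorem}

The addition is the bound $k\le K_+$ in (i), which is proved in \cite{FK} only
for small $q$. It comes from a planar subsolution for defects of arbitrary
strength, whose existence is posed as an open question there. It implies that
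the advancing capacity $k_{\mathrm{adv}}$ of \cite{FK2} is always finite. As in
\cite{FK}, we do not claim a uniform bound for the supremum in (i).

\begin{remark}\label{r.statements}
We have corrected the wording of \cite[Theorems 1.2 and 1.3]{FK} in three
places.
\begin{enumerate}[label=(\alph*)]
\item We write $\br{x}$ for $|x|$ in Theorem \ref{t.main}, since $\Phi$ is
singular at the origin.
\item The bound on $s$ is printed there as $|s|\le C_0$, while the proof in
\cite[Section 4.1]{FK} gives $|s|\le1+C_0$. The difference matters only for
small $q$, and then $s$ need not be small. Indeed, arbitrarily small defects
supported in $B_{1/2}$ have proper solutions with $k\ne0$ \cite{FK2}, and
translating $u$ and $q$ by $e_d/2$ preserves $k$ and changes $s$ by $1/2$.
\item Theorem \ref{t.exterior} has $|w|$ in the definition of $M$ for all $d$,
and makes explicit that an unbounded component of $\Omega$ meets $B_2$. Without
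this, one could add $(x_d-L)_+$, with $L$ large, to a radial solution supported
in a ball that protrudes slightly from the bottom of $B_1$. Then $M$ would be
close to $1$, while $s=-L$.
\end{enumerate}
\end{remark}

\subsection{Comparison with previous literature}
In \cite{FK} the exterior theorem is proved using the nondivergence form of the
hodograph equation. The proof combines Harnack and second derivative estimates
for oblique problems, power and logarithmic barriers, a series of growth lemmas,
and a Kelvin transform, and it treats $d=2$ and $d\ge3$ separately.
Fern\'andez-Real, Florit-Simon and Serra \cite{FFS1} obtain the exterior
expansion for $d\ge3$, with one further term, by a compactness-based improvement
of flatness in annuli followed by a refinement of the approximating profile; see
also \cite{FFS2}. They do not consider defects.

We use the divergence form of the hodograph equation instead. There the free
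boundary condition says that the normal flux vanishes, so an even reflection
removes the boundary altogether. The tangential derivatives of the solution are
then bounded solutions of a linear equation close to Laplace's, and one
contraction argument gives their decay. The expansion is read off from the
Newtonian potential. Besides the regularity of flat free boundaries, which both
earlier proofs also use, we need only classical linear theory in the whole
space.

The ingredients have earlier sources. The hodograph transform comes from
Kinderlehrer and Nirenberg \cite{KN}, and its variational form is known; see
\cite{FSV,CT}. Differentiating the equation to reach linear theory is the
approach of Moser \cite{Mo} and Schoen \cite{Sc} to exterior minimal graphs. The
contraction is that of Meyers \cite{Me}, with a weight. The plan of Section
\ref{s.general} (expand, slide a barrier, expand again at a controlled scale) is
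that of \cite{FK}. So are the point source for negative defects and the line
source for large positive ones, which we verify anew. We observe that the point
source also handles small defects of both signs, and that in the plane one
conformal map handles all defects. This removes the patched and mollified
barriers of \cite{FK}. Conformal parametrization is a classical tool for the
planar problem; see for instance \cite{HHP,Tr}.

\subsection{Outline of the paper}
Section \ref{s.prelim} contains the definitions, the quoted results, the sliding
lemma and the hodograph equation. Theorem \ref{t.exterior} is proved in Section
\ref{s.exterior}, and Theorem \ref{t.main} in Section \ref{s.general}.

\section{Setting and preliminaries}\label{s.prelim}

\subsection{Notions of solution}
Solutions of \eqref{e.bernoulli} are understood in the viscosity sense
\cite{CS,DS}. Thus $u$ is harmonic in $\Omega$, and the following holds whenever
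$\psi$ is smooth near a point $z\in\partial\Omega\cap U$, with $\psi(z)=0$ and
$\grad\psi(z)\ne0$. If $u\le\psi_+$ near $z$ then $|\grad\psi(z)|\ge Q(z)$, and
if $u\ge\psi_+$ near $z$ then $|\grad\psi(z)|\le Q(z)$. A solution is
\emph{classical} if $u\in C^1(\overline\Omega\cap U)$ and the slope condition
holds pointwise. Subscripts on functions $u,v,\chi$ denote partial derivatives,
and $x=(x',x_d)$.

\subsection{Sliding comparison}
Let $E=\{x_d>g(x')\}$ with $g$ smooth. A \emph{barrier} is a function
$\phi\in C^\infty(\overline E)$ which is harmonic in $E$, vanishes on
$\partial E$, satisfies $\partial_d\phi>0$ on $\overline E$, and is unbounded on
each vertical half-line in $E$. We extend it by zero outside $E$. For
$\sigma\in(-1,\infty)\setminus\{0\}$ we call it a \emph{$\sigma$-barrier} if
\begin{equation}\label{e.sigma}
\sgn(\sigma)\,(|\grad\phi|-1)>|\sigma|\,\mathbf 1_{\{|x'|\le1\}}
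\quad\text{on }\partial E.
\end{equation}
Given a solution $u$, define a continuous function $\tau$ on $\overline\Omega$
by
\begin{equation}\label{e.tau}
x+\tau(x)e_d\in\overline E,\qquad\phi(x+\tau(x)e_d)=u(x).
\end{equation}
The sliding method \cite{CS} takes the following form.

\begin{lemma}\label{l.sliding}
Let $u$ be a proper solution of the defect problem and $\phi$ a
$\sigma$-barrier. If $\sigma\le\min q$, then $\tau$ does not attain its
supremum. If $\sigma\ge\max q$, then $\tau$ does not attain its infimum.
\end{lemma}

\begin{proof}
Suppose the extremum $t$ is attained at $z$. Let $\psi=\phi(\cdot+te_d)$ and
$E_t=E-te_d$, so that $z\in\overline\Omega\cap\overline{E_t}$ and
$\psi(z)=u(z)$. In the first case $\Omega\subset E_t$ and $u\le\psi$. In the
second case $\psi\le u$ on $\overline\Omega$, so the connected set $E_t$ misses
$\partial\Omega$. It meets $\Omega$ because $u$ is proper, hence
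$E_t\subset\Omega$ and $\psi\le u$ everywhere.

If $u(z)>0$, the strong maximum principle gives $u=\psi$ on the component of
$\Omega\cap E_t$ containing $z$, and we replace $z$ by a boundary point of this
component. So we may assume $z\in\partial\Omega\cap\partial E_t$. Then
\eqref{e.sigma} contradicts the viscosity condition at $z$.
\end{proof}

\subsection{Regularity of flat solutions}
The only result we quote from free boundary theory is the following
\cite{Ca,DS}; see also \cite[Chapters 7 and 8]{Ve}. Away from the plane
$\{z_d=-c\}$ it is the interior estimate for harmonic functions.

\begin{theorem}[Caffarelli, De Silva]\label{t.flat}
There is $\ep_0(d)>0$ such that if $u$ solves \eqref{e.bernoulli} in $B_r(x)$
with $Q\equiv1$, and for some $c\in\R$ and $\ep\le\ep_0$
\[(z_d+c-\ep r)_+\le u(z)\le(z_d+c+\ep r)_+\quad\text{for }z\in B_r(x),\]
then $u$ is classical in $B_{r/2}(x)$ and $|\grad u-e_d|\le C\ep$ in
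$\Omega\cap B_{r/2}(x)$.
\end{theorem}

\subsection{The hodograph transform in divergence form}\label{s.hodograph}
Let $u$ be a classical solution with $Q\equiv1$ and $|\grad u-e_d|<1/2$, and let
$c\in\R$. Introduce, locally,
\begin{equation}\label{e.hodograph}
y:=(x',u(x)-c),\qquad v(y):=y_d-x_d=w(x)-c.
\end{equation}
Then $\Omega$ corresponds to the half-space $H:=\{y_d>-c\}$, and
$\grad v=\grad w/u_d$. Consequently
\[
a(\grad v)=\Bigl(\grad'u,\frac{|\grad u|^2-1}{2}\Bigr),
\quad\text{where}\quad
a(\xi):=\Bigl(\frac{\xi'}{1-\xi_d},\frac{1+|\xi'|^2}{2(1-\xi_d)^2}-\frac12\Bigr).
\]
Since $\partial_{y_i}=\partial_{x_i}-(u_i/u_d)\partial_{x_d}$ for $i<d$ and
$\partial_{y_d}=u_d^{-1}\partial_{x_d}$, the divergence of this field in $y$ is
\[
\sum_{i<d}\Bigl(u_{ii}-\frac{u_iu_{id}}{u_d}\Bigr)
+\sum_{j\le d}\frac{u_ju_{jd}}{u_d}=\Delta u.
\]
So \eqref{e.bernoulli} becomes
\begin{equation}\label{e.conormal}
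\dv a(\grad v)=0\ \text{ in }H,\qquad a(\grad v)\cdot e_d=0\ \text{ on }\partial H.
\end{equation}
Note that $a(0)=0$ and $Da(0)=I$.

\subsection{Two facts of linear theory}
Let $T=\grad\Delta^{-1}\dv$ be the matrix of second order Riesz transforms on
$\R^d$. For $F\in L^p(\R^d;\R^d)$, $1<p<\infty$, the field $TF$ is a gradient
and $\dv TF=\dv F$. By Stein's theorem \cite{St},
\begin{equation}\label{e.stein}
\bigl\||y|^\beta TF\bigr\|_{L^p}\le C(d,p,\beta)\bigl\||y|^\beta F\bigr\|_{L^p}
\quad\text{if }-\tfrac dp<\beta<d-\tfrac dp.
\end{equation}
We also use the Liouville theorem of De Giorgi, Nash and Moser
\cite[Theorem 8.22]{GT}: if $A$ is measurable and $|A-I|\le1/2$, every bounded
weak solution of $\dv(A\grad g)=0$ in $\R^d$ is constant.

\section{Nearly planar exterior solutions}\label{s.exterior}

In this section we prove Theorem \ref{t.exterior}, taking $\eta_1$ as small as
needed. Fix $x^0\in\Omega\cap\partial B_2$ and put
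\[c:=w(x^0),\qquad\mu:=\min\{m,1\}.\]
Then $c>-2$, $|c|\le M$, and $|w-c|\le m$ in $\Omega\cap B_2$.

\subsection{Reduction to an equation without boundary}
We first locate $\Omega$. For the solutions that arise in Section
\ref{s.general} the next lemma is evident, so it is needed only for the general
form of Theorem \ref{t.exterior}.

\begin{lemma}\label{l.cone}
For $|x|\ge5/4$ we have
\[\bigl(x_d+c-\tfrac{|x|}{100}\bigr)_+\le u(x)\le\bigl(x_d+c+\tfrac{|x|}{100}\bigr)_+.\]
\end{lemma}

\begin{proof}
Call a polygonal path in $U$ ascending if each segment rises with slope at least
$1/2$. Along such a path $u$ increases wherever it is positive, so the path
cannot leave $\Omega$. If it has length $\ell$ and runs from $z$ to
$b\in\Omega$, integrating $\grad w$ over the part in $\Omega$ gives
\begin{equation}\label{e.path}
(z_d+w(b)-\eta_1\ell)_+\le u(z)\le(z_d+w(b)+\eta_1\ell)_+.
\end{equation}
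If $5/4\le|z|\le r$, an ascending path of length at most $Cr$ joins $z$ to
$b=10re_d$. Indeed, let $\theta$ be a horizontal unit vector with
$\theta\cdot z\ge0$. Follow $z+t(2\theta+e_d)$ for $0\le t\le2r$, where the
squared norm is at least $|z|^2-2t|z|+5t^2\ge\frac45|z|^2>1$, and then go
straight to $b$. Take $r=2|x|$. The choice $z=x^0$ shows that $b\in\Omega$ and
$|w(b)-c|\le C\eta_1|x|$. Now use \eqref{e.path} with $z=x$.
\end{proof}

Let $y\in\overline H$ with $|y|>4/3$. By Lemma \ref{l.cone} and monotonicity,
the vertical segment $\{y+te_d:|t|\le|y|/50\}$ contains exactly one point
$x\in\overline\Omega$ with $u(x)=y_d+c$. Thus \eqref{e.hodograph} defines a
$C^1$ solution $v$ of \eqref{e.conormal} on $\overline H\cap\{|y|>4/3\}$, with
$|\grad v|\le2\eta_1$. Every $x\in\overline\Omega$ with $|x|\ge2$ arises in this
way, and $|y-x|\le|x|/100$. We claim that
\begin{equation}\label{e.local}
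|v|+|\grad v|\le C\mu\quad\text{in }H\cap\{3/2\le|y|\le5/3\}.
\end{equation}
For such $y$ the ball $B=B_{1/4}(x)$ lies in $B_2\setminus\overline{B_1}$, so
$|v|\le\mu$. It remains to show $|\grad w(x)|\le Cm$, and we may assume that $m$
is positive and small. The convex set $\{z\in B:z_d+c>m\}$ misses
$\partial\Omega$ and contains $x+3me_d\in\Omega$, so it lies in $\Omega$. Hence
$(z_d+c-m)_+\le u\le(z_d+c+m)_+$ in $B$, and Theorem \ref{t.flat} proves the
claim.

Now we reflect across $\partial H$. Let $\rho$ be the even extension of $|y|$
from $\overline H$ to $\R^d$. It is $1$-Lipschitz, and $\rho(y)\le|y|+4$ because
$c>-2$. Extend $v$ evenly to $D:=\{\rho>4/3\}$. With $S\xi:=(\xi',-\xi_d)$,
define
\[J:=a(\grad v)\ \text{ in }D\cap H,\qquad
J:=Sa(S\grad v)\ \text{ in }D\setminus H.\]
The normal component of $J$ vanishes on $\partial H$, so \eqref{e.conormal}
gives
\begin{equation}\label{e.J}
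\dv J=0\ \text{ weakly in }D,\qquad|J-\grad v|\le C|\grad v|^2.
\end{equation}
For $i<d$, the difference quotients of $v$ in the direction $e_i$ are bounded
solutions of uniformly elliptic equations in divergence form. By Caccioppoli's
inequality $v_i\in H^1_{\mathrm{loc}}(D)$, and
\[\partial_iJ=A\grad v_i,\qquad|A-I|\le C\eta_1,\]
where $A=Da(\grad v)$ in $H$ and $A=S\,Da(S\grad v)\,S$ outside $H$. Set $A=I$
outside $D$. Finally, fix a smooth function of $\rho$, called $\chi$, with
$0\le\chi\le1$, $\chi=0$ for $\rho\le3/2$ and $\chi=1$ for $\rho\ge5/3$.
Products with $\chi$ are extended by zero to $\R^d$.

\subsection{Decay of the gradient}
We work with the norm
\[\|F\|:=\bigl\|(1+\rho)^{d-3/4}F\bigr\|_{L^{2d}(\R^d)}.\]
It has two properties. First,
\begin{equation}\label{e.T}
\|TF\|\le C\|F\|.
\end{equation}
For $F$ supported in $\overline H$ this follows from $\rho\le|y|+4$ and
\eqref{e.stein}, with $p=2d$ and $\beta\in\{0,d-3/4\}$. For $F$ supported in the
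opposite half-space it follows by symmetry.

Second, if $\|\mathbf 1_H\grad h\|=N<\infty$, there is a constant $h_\infty$
with
\begin{equation}\label{e.morrey}
|h(y)-h_\infty|\le CN(1+|y|)^{5/4-d}\quad\text{in }H.
\end{equation}
Indeed, for $y\in H$ and $r=(1+|y|)/2$, Morrey's inequality bounds the
oscillation of $h$ on $H\cap B_r(y)$ by $Cr^{1/2}\cdot r^{3/4-d}N$. Summing
these bounds along a horizontal ray directed away from the $y_d$-axis shows that
$h$ has a limit along the ray, with the rate \eqref{e.morrey}. All the limits
agree, since for large $R$ the connected set $H\cap\partial B_R$ is covered by a
bounded number of these balls.

\begin{lemma}\label{l.linear}
If $g\in H^1_{\mathrm{loc}}(\R^d)$ is bounded and $\dv(A\grad g)=\dv F$ in
$\R^d$ with $\|F\|<\infty$, then $\|\grad g\|\le C\|F\|$.
\end{lemma}

\begin{proof}
By \eqref{e.T}, the map $X\mapsto T((I-A)X+F)$ is a contraction for $\|\cdot\|$
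when $\eta_1$ is small. Its fixed point is a gradient $\grad h$, with
$\dv(A\grad h)=\dv F$ and $\|\grad h\|\le C\|F\|$. By \eqref{e.morrey} and its
mirror image, $h$ is bounded. By the Liouville theorem, $g-h$ is constant.
\end{proof}

\begin{lemma}\label{l.decay}
We have $|\chi\grad v|\le C\mu(1+\rho)^{5/4-d}$ in $\R^d$.
\end{lemma}

\begin{proof}
Let $i<d$ and $g=\chi v_i$. Then
$A\grad g=\partial_i(\chi J)-\chi_iJ+v_iA\grad\chi$, and
$\dv(\chi J)=J\cdot\grad\chi$ by \eqref{e.J}. Therefore
\[\dv(A\grad g)=\dv F,\qquad F:=(J\cdot\grad\chi)e_i-\chi_iJ+v_iA\grad\chi.\]
By \eqref{e.local}, $\|F\|\le C\mu$, so Lemma \ref{l.linear} gives
$\|\grad(\chi v_i)\|\le C\mu$. In the open set $D\cap H$ the function $v$ is
smooth and $\operatorname{tr}(AD^2v)=0$, whence
$|v_{dd}|\le C\sum_{i<d}|\grad v_i|$. Using \eqref{e.local} again we get
$\|\mathbf 1_H\grad(\chi\grad v)\|\le C\mu$. By \eqref{e.morrey} there is
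$\xi\in\R^d$, $|\xi|\le2\eta_1$, with
\[|\chi\grad v-\xi|\le C\mu(1+|y|)^{5/4-d}\quad\text{in }H.\]
In particular $v=\xi'\cdot y'+o(|y|)$ on $\partial H$. One of $v_+$, $v_-$ is
$o(|y|)$, so $\xi'=0$. The boundary condition in \eqref{e.conormal} gives
$a(\xi)\cdot e_d=0$, that is $(1-\xi_d)^2=1$. Hence $\xi=0$.
\end{proof}

\subsection{Precise asymptotics via the Newtonian potential}

\begin{proof}[Proof of Theorem \ref{t.exterior}]
Let $V=\chi v$. By Lemma \ref{l.decay} and \eqref{e.local},
$|\grad V|\le C\mu(1+\rho)^{5/4-d}$. Since $V(x^0)=0$, integration along
segments gives
\begin{equation}\label{e.growth}
|V(y)|\le C\mu(1+|y|)^{d-1-\kappa}\quad\text{in }H.
\end{equation}
The exponent is $1/2$ for $d=2$ and $0$ for $d\ge3$. By \eqref{e.J},
\[\Delta V=f+\dv G\ \text{ in }\R^d,\qquad
f:=J\cdot\grad\chi,\quad G:=\chi(\grad v-J)+v\grad\chi.\]
Here $f$ is supported in $\{\rho\le5/3\}$, $\int|f|\le C\mu$, and
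$|G|\le C\mu(1+\rho)^{5/2-2d}$. The exponent $2d-5/2$ exceeds $d$ for $d\ge3$
and equals $3/2$ for $d=2$, so
\[\int_{\R^d}|y-z|^{1-d}(1+|z|)^{5/2-2d}\,dz\le C(1+|y|)^{-\kappa}.\]
Applying this to $G\mathbf 1_H$ and to its mirror image, we find
$|\grad\Phi*G|\le C\mu(1+\rho)^{-\kappa}$. Let $\gamma_d\Phi$ be the fundamental
solution of $\Delta$. An entire harmonic function of sublinear growth is
constant, so for some $s_0\in\R$
\begin{equation}\label{e.representation}
V=s_0+\gamma_d\,\Phi*f+\gamma_d\,\grad\Phi*G.
\end{equation}

Put $k=\gamma_d\int f$ and $s=c+s_0$, so that $|k|\le C\mu$. Let $x\in\Omega$
with $|x|\ge2$, and let $y$ be given by \eqref{e.hodograph}. Then
$V(y)=w(x)-c$ and $y=x+V(y)e_d$. For $z$ in the support of $f$ we have
$|z|\le2|c|+2$, and so, by \eqref{e.growth},
\[
|y-z|\ge\rho(y)-\tfrac53\ge\tfrac{1}{10}|x|,\qquad
|(y-z)-x|\le C(1+M)|x|^{d-1-\kappa}.
\]
As $\Phi$ is radial, it follows that
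$|\Phi(y-z)-\Phi(x)|\le C(1+M)|x|^{-\kappa}$. Thus \eqref{e.representation}
yields
\[|w(x)-s-k\Phi(x)|\le C\mu(1+M)|x|^{-\kappa}\quad\text{in }\Omega\setminus B_2.\]
At $x=x^0$ this gives $|s_0|\le C\mu(1+M)$. Hence in $\Omega\cap B_2$ the left
side is at most $m+C\mu(1+M)$. Finally,
$m+\mu(1+M)\le C\min\{M,(1+M)m\}$ because $m\le2M$. This proves the expansion
and the bound $|s|\le CM$.
\end{proof}

\section{Proper solutions of the defect problem}\label{s.general}

The uniform bounds in Theorem \ref{t.main} come from the following barriers,
which are constructed in Section \ref{s.barriers}.

\begin{proposition}\label{p.barriers}
For each $\sigma\in(-1,\infty)\setminus\{0\}$ there are a $\sigma$-barrier
$\phi$ and a number $K(\sigma)>0$ such that, on $\overline E$,
\begin{enumerate}[label=(\roman*)]
\item if $d=2$, then $\phi-x_d=\sgn(\sigma)K(\sigma)\log\br{x}+O(1)$;
\item if $d\ge3$, then $|\phi-x_d|\le K(\sigma)$, and $\phi-x_d\to0$ at infinity.
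\end{enumerate}
Moreover $K(\sigma)\le C|\sigma|$ for $|\sigma|\le\sigma_0(d)$.
\end{proposition}

\subsection{Asymptotics of proper solutions}

\begin{proof}[Proof of Theorem \ref{t.main}]
Write $u^R(x)=u(Rx)/R$.

\textbf{Step 1.} Since $u$ is proper, $w=o(|x|)$, and $te_d\in\Omega$ for all
large $t$. Theorem \ref{t.flat} in the balls $B_{|x|/2}(x)$ shows that $u$ is
classical near infinity and $\grad u\to e_d$. So Theorem \ref{t.exterior}
applies to $u^R$ for some large $R$, and there are $s,k\in\R$ with
\begin{equation}\label{e.qualitative}
w(x)=s+k\Phi(x)+O(|x|^{-\kappa})\quad\text{as }\overline\Omega\ni x\to\infty.
\end{equation}

\textbf{Step 2.} Put $K_-=K(\min q)$ and $K_+=K(\max q)$, with $K(0):=0$. We
compare $u$ with the barriers for $\sigma=\min q$ and $\sigma=\max q$. If one of
these numbers is zero, we use a small $\sigma$ of the appropriate sign and let it
tend to zero. By \eqref{e.tau},
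\begin{equation}\label{e.w-tau}
w(x)=\tau(x)+\bigl(\phi(z)-z_d\bigr),\qquad z=x+\tau(x)e_d.
\end{equation}

Let $d=2$. From \eqref{e.qualitative} and \eqref{e.w-tau} we get first
$\tau=O(\log|x|)$, and then
\[\tau(x)=\bigl(k-\sgn(\sigma)K(\sigma)\bigr)\log|x|+O(1)\quad\text{as }x\to\infty.\]
By Lemma \ref{l.sliding}, $\tau$ cannot tend to $-\infty$ when $\sigma<0$, nor
to $+\infty$ when $\sigma>0$. Hence $-K_-\le k\le K_+$, and (i) follows.

Let $d\ge3$. Now $\tau$ is bounded and tends to $s$ at infinity. By Lemma
\ref{l.sliding}, $\tau\le s$ when $\sigma<0$ and $\tau\ge s$ when $\sigma>0$.
Hence \eqref{e.w-tau} gives
\begin{equation}\label{e.slab}
|w-s|\le K:=\max\{K_-,K_+\}\quad\text{in }\overline\Omega.
\end{equation}
If $\partial\Omega$ misses $\overline{B_1}$, then $u$ also solves the problem
with $q\equiv0$. In that case $w\equiv s$ and $k=0$, and (ii) holds. Otherwise
we evaluate \eqref{e.slab} at a point of $\partial\Omega\cap\overline{B_1}$,
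where $|w|=|x_d|\le1$, and obtain $|s|\le1+K$.

\textbf{Step 3.} We continue with $d\ge3$ and $|s|\le1+K$. By \eqref{e.slab} the
half-space $\{x_d+s>K\}$ misses $\partial\Omega$. It meets $\Omega$, so it lies
in $\Omega$, and
\[(x_d+s-K)_+\le u\le(x_d+s+K)_+\quad\text{in }\R^d.\]
Theorem \ref{t.flat} now shows that Theorem \ref{t.exterior} applies to $u^R$
with $R=C(1+K)$, and that we may take $m\le2K/R$ and $M\le1$. The coefficients
in \eqref{e.qualitative} are unique, so scaling back gives
\[
|k|\le CKR^{d-2},\qquad
\bigl|w(x)-s+k\br{x}^{2-d}\bigr|\le CKR^{d-1}\br{x}^{1-d}
\]
for $x\in\overline\Omega$ with $|x|>R$. For $|x|\le R$ the second inequality
follows from the first and \eqref{e.slab}. This proves (ii) with
$C_0=CK(1+K)^{d-1}$, which is at most $C\max|q|$ when $|q|\le\sigma_0$.
\end{proof}

\subsection{Barriers}\label{s.barriers}
We prove Proposition \ref{p.barriers}. The barriers below satisfy (i) or (ii),
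after a vertical translation, and for each of them $|\grad\phi|-1$ has a strict
sign on all of $\partial E$. Let $\alpha$ be the value of $|\grad\phi|$ at the
point where $\partial E$ meets the $x_d$-axis. Two observations will finish the
proof.

\begin{enumerate}[label=(\Alph*)]
\item If $\sgn(\sigma)(\alpha-1)>|\sigma|$, then by continuity $R\phi(\cdot/R)$
is a $\sigma$-barrier for large $R$. So the first assertion of the proposition
follows if $\alpha$ can be made arbitrarily small and arbitrarily large.
\item Suppose that for $0<|\lambda|\le1/2$ there is a barrier with
$K\le C|\lambda|$ and
\begin{equation}\label{e.small}
\frac{|\grad\phi|^2-1}{\lambda}\ge c_0(d)>0
\quad\text{on }\partial E\cap\{|x'|\le1\}.
\end{equation}
Then $\lambda=4\sigma/c_0$ gives a $\sigma$-barrier with $K\le C|\sigma|$ for
$|\sigma|\le\sigma_0:=\min\{c_0,1\}/8$.
\end{enumerate}

\subsubsection{All defects in $d=2$}
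Identify $\R^2$ with $\mathbb C$. For $\lambda<1$, $\lambda\ne0$, define on
$\{\im\zeta\ge0\}$
\[
Z(\zeta):=\zeta-i\lambda\log(1-i\zeta),\qquad
Z'(\zeta)=1-\frac{\lambda}{1-i\zeta}.
\]
Since $\re(1-i\zeta)\ge1$, the derivative is bounded and
$\re Z'\ge\min\{1,1-\lambda\}>0$. So $Z$ is bi-Lipschitz. It maps the real line
to a smooth graph, because $\re Z(t)=t-\lambda\arctan t$ is an increasing
bijection, and it maps the upper half-plane onto the region $E$ above this graph.
The function $\phi:=\im Z^{-1}$ is a barrier, since
$\partial_2\phi=\re(1/Z')>0$. At $x=Z(\zeta)$,
\[\phi-x_2=\lambda\log|1-i\zeta|=\lambda\log\br{x}+O(1),\]
so $K=|\lambda|$. At the boundary point $Z(t)$, $t\in\R$,
\[|\grad\phi|^2=|Z'(t)|^{-2}=1+\frac{\lambda(2-\lambda)}{(1-\lambda)^2+t^2}.\]
Thus $|\grad\phi|-1$ has the sign of $\lambda$, and $\alpha=1/(1-\lambda)$ takes
every positive value other than $1$. If $|\lambda|\le1/2$ and $|\re Z(t)|\le1$,
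then $|t|\le2$, so \eqref{e.small} holds with $c_0=1/5$.

\subsubsection{Negative defects and small defects in $d\ge3$}
For $-1<\lambda\le1/2$, $\lambda\ne0$, let
\[
\phi:=x_d-1+\lambda\,\frac{1-|x|^{2-d}}{d-2},\qquad
\grad\phi=e_d+\lambda\frac{x}{|x|^d}.
\]
We work in $P=\{x_d\ge1\}$ if $\lambda<0$, and in $P=\{x_d\ge1/2\}$ if
$\lambda>0$. In both cases $\phi\le0$ on $\partial P$ and
$\partial_d\phi\ge\min\{1,1+\lambda\}$ in $P$. So $\phi$ is a barrier on
$E=P\cap\{\phi>0\}$, and after a vertical translation it satisfies (ii) with
$K=2^{d-2}|\lambda|$. In $P$,
\[
\frac{|\grad\phi|^2-1}{\lambda}=\frac{2x_d+\lambda|x|^{2-d}}{|x|^d}\ge\frac1{|x|^d}.
\]
Thus $|\grad\phi|-1$ has the sign of $\lambda$. Since $\phi(e_d)=0$, we have
$\alpha=1+\lambda$, which can be arbitrarily small. If $|\lambda|\le1/2$, then
$x_d\le3/2$ on $\partial E$, so \eqref{e.small} holds with $c_0=2^{-d}$.

\subsubsection{Large positive defects in $d\ge3$}
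It remains to make $\alpha$ large. For $L>0$ take the line source of \cite{FK},
\[
\phi:=x_d-\int_{-L}^{L}|x-te_d|^{2-d}\,dt.
\]
This function is negative on $\{x_d=0\}$ and tends to $-\infty$ at the segment.
Off the segment,
\[
\partial_d\phi=1+|x-Le_d|^{2-d}-|x+Le_d|^{2-d}>1\quad\text{for }x_d>0.
\]
So $\phi$ is a barrier on $E=\{x_d>0,\ \phi>0\}$, it satisfies (ii), and
$|\grad\phi|>1$ on $\partial E$. The boundary meets the axis at a point
$(L+h)e_d$ with $h>0$ and
\[L+h=\int_h^{h+2L}t^{2-d}\,dt\le h^{3-d}\log(1+2L/h).\]
This forces $h\to0$ as $L\to\infty$. Therefore
$\alpha=1+h^{2-d}-(h+2L)^{2-d}\to\infty$, which completes the proof of
Proposition \ref{p.barriers}.\qed

\begin{thebibliography}{99}

\bibitem{Ca} L.~A. Caffarelli, \emph{A Harnack inequality approach to the
regularity of free boundaries. II. Flat free boundaries are Lipschitz}, Comm.
Pure Appl. Math. \textbf{42} (1989), 55--78.

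\bibitem{CS} L.~Caffarelli and S.~Salsa, \emph{A geometric approach to free
boundary problems}, Grad. Stud. Math. 68, Amer. Math. Soc., 2005.

\bibitem{CT} M.~Carducci and G.~Tortone, \emph{Smoothness and stability in the
Alt--Phillips problem}, arXiv:2507.10336.

\bibitem{DS} D.~De Silva, \emph{Free boundary regularity for a problem with
right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{FK} W.~M. Feldman and I.~C. Kim, \emph{Solutions of the Bernoulli
one-phase problem with a defect}, arXiv:2609.17066.

\bibitem{FK2} W.~M. Feldman and I.~C. Kim, \emph{The pinning effect of dilute
defects}, arXiv:2512.11152.

\bibitem{FFS1} X.~Fern\'andez-Real, E.~Florit-Simon and J.~Serra, \emph{Finite
index solutions to the Bernoulli problem in three dimensions are axially
symmetric}, arXiv:2605.07913.

\bibitem{FFS2} X.~Fern\'andez-Real, E.~Florit-Simon and J.~Serra,
\emph{Improvement of flatness in annuli}, arXiv:2605.11110.

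\bibitem{FSV} L.~Ferreri, L.~Spolaor and B.~Velichkov, \emph{On the boundary
branching set of the one-phase problem}, arXiv:2407.15230.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HHP} L.~Hauswirth, F.~H\'elein and F.~Pacard, \emph{On an
overdetermined elliptic problem}, Pacific J. Math. \textbf{250} (2011),
319--334.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary
problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{Me} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions
of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3)
\textbf{17} (1963), 189--206.

\bibitem{Mo} J.~Moser, \emph{On Harnack's theorem for elliptic differential
equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

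\bibitem{Sc} R.~M. Schoen, \emph{Uniqueness, symmetry, and embeddedness of
minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

\bibitem{St} E.~M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math.
Soc. \textbf{8} (1957), 250--254.

\bibitem{Tr} M.~Traizet, \emph{Classification of the solutions to an
overdetermined elliptic problem in the plane}, Geom. Funct. Anal. \textbf{24}
(2014), 690--720.

\bibitem{Ve} B.~Velichkov, \emph{Regularity of the one-phase free boundaries},
Lect. Notes Unione Mat. Ital. 28, Springer, 2023.

\end{thebibliography}

\end{document}
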